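\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}

\numberwithin{equation}{section}

\begin{document}

\title[Selberg and Engel theorems for affine PI-algebras]
{Short proofs of the Selberg and Engel theorems for affine commutative and PI-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
O.~Bezushchak, A.~Petravchuk and E.~Zelmanov proved that a Lie algebra of
locally nilpotent derivations of a finitely generated PI-algebra over a
commutative ring is locally nilpotent. We give a short proof that treats all
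characteristics at once and uses Engel's theorem for matrices in place of
Zelmanov's theorem on Lie PI-algebras. We also give a short proof of their
analogs of the Selberg and Burnside--Schur theorems, without assuming
representability.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be a commutative ring with $1$ and let $A$ be a finitely generated
associative $\Phi$-algebra that satisfies a polynomial identity, for instance
a commutative one. We write $\Aut(A)$ and $\Der(A)$ for its group of
$\Phi$-linear automorphisms and its Lie algebra of $\Phi$-linear derivations.

O.~Bezushchak, A.~Petravchuk and E.~Zelmanov \cite{BPZ} showed that several
classical theorems about matrices remain true for $\Aut(A)$ and $\Der(A)$.
The purpose of this paper is to derive all six of their theorems from textbook
facts.

The first result is an analog of A.~Selberg's lemma. Here \emph{virtually
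torsion free} means that some subgroup of finite index is torsion free.

\begin{theorem}\label{Selberg}
Let $A$ be a finitely generated PI-algebra over $\Phi$ whose additive group is
torsion free. Then
\begin{enumerate}
\item[(a)] all finitely generated subgroups of $\Aut(A)$ are virtually torsion
free;
\item[(b)] for $\Phi=\Z$, the whole group $\Aut(A)$ is virtually torsion free.
\end{enumerate}
\end{theorem}

A virtually torsion free torsion group is finite, so we get an analog of the
theorem of W.~Burnside and I.~Schur.

\begin{corollary}[{\cite[Theorem 1.8]{BPZ}}]
For $A$ as in theorem \ref{Selberg}, the torsion subgroups of $\Aut(A)$ are
locally finite.
\end{corollary}

The commutative case of theorem \ref{Selberg} is \cite[Theorem 1.1]{BPZ} and
goes back to H.~Bass and A.~Lubotzky \cite{BL}. In \cite[Theorem 1.7]{BPZ} the
algebra is required to embed in matrices over a commutative ring, and the
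question of removing this requirement is left open.

A derivation $d$ is \emph{locally nilpotent} if each element of $A$ is killed by
a power of $d$. A Lie algebra is \emph{locally nilpotent} if each finite subset
generates a nilpotent subalgebra. Our main concern is the following analog of
Engel's theorem.

\begin{theorem}[{\cite[Theorems 1.4 and 1.9]{BPZ}}]\label{Engel}
Let $A$ be a finitely generated PI-algebra over $\Phi$. If all elements of a
subalgebra $L\subseteq\Der(A)$ are locally nilpotent derivations, then $L$ is
locally nilpotent.
\end{theorem}

For domains, finite generation can be replaced by a condition on the rank.

\begin{theorem}[{\cite[Theorem 1.5]{BPZ}}]\label{Rank}
Let $A$ be any commutative domain and $K$ its field of fractions. If all
elements of a Lie ring $L\subseteq\Der(A)$ are locally nilpotent derivations and
$\dim_K KL<\infty$, then $L$ is locally nilpotent.
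\end{theorem}

For commutative domains of characteristic zero, earlier results are due to
A.~Petravchuk and K.~Sysak \cite{PS} and to A.~Skutin \cite{Skutin}. Recently
M.~A.~Belabbas \cite{Belabbas}, using theorem \ref{Engel}, proved that $L$ is
solvable when $A$ is commutative and $\Phi$ is a field of characteristic zero.
O.~Bezushchak and A.~Petravchuk \cite{BP} treated locally finite derivations in
positive characteristic by means of E.~Zelmanov's theorem on Lie PI-algebras
\cite{Zelmanov}.

The only proof of theorem \ref{Engel} in full generality that we know of is the
original one. It depends on Zelmanov's theorem, on Yu.~Razmyslov's identity for
vector fields, on the presentation of affine PI-rings by generic matrices, on
A.~Braun's theorem on nilpotency of the radical, and on B.~Plotkin's radical.
It passes through five cases: prime characteristic, prime rings, semiprime
rings, torsion free rings and arbitrary rings.

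The proof below needs none of these results and none of these cases. For a
commutative ring we prove directly that $L$ is \emph{solvable}, by applying
Engel's theorem to finite factor-rings (proposition \ref{solvable}). For a
PI-ring we apply this to the commutative ring of matrix entries of its
representations. What the representations do not detect is handled by a second
application of Engel's theorem (lemma \ref{powers}). The devices that we keep
from \cite{BPZ} and from other sources are credited where they occur; no
statement of \cite{BPZ} is assumed.

\section{Preliminaries}

Associative rings have a unit, but homomorphisms into matrix rings need not
preserve it. For a set $X$ of ring elements or of operators, $X^s$ is the
additive span of the \emph{associative} products of $s$ elements of $X$. The
derived series of a Lie ring is $L^{(0)}=L$, $L^{(r+1)}=[L^{(r)},L^{(r)}]$. The
classical results that we use are stated in \ref{ss:engel}--\ref{ss:pi}.

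\subsection{}\label{ss:engel}
Engel's theorem, in the form given by N.~Jacobson
\cite[Ch.~II, \S2]{Jacobson}: if $\F$ is a field and a Lie subring
$H\subseteq M_n(\F)$ consists of nilpotent matrices, then $H^n=(0)$.

\subsection{}\label{ss:comm}
A finitely generated commutative ring $C$ is Noetherian. By the
Nullstellensatz, its maximal ideals have finite index and its prime ideals are
intersections of maximal ones. By Krull's theorem, for every ideal $Q$ some
element of $1+Q$ annihilates $\bigcap_k Q^k$. See \cite{AM}.

\subsection{}\label{ss:pi}
An \emph{identity of degree $n$} will mean a multilinear identity in
$x_1,\dots,x_n$ in which $x_1\cdots x_n$ has coefficient $1$. An algebra is PI
if it satisfies such an identity. It then also satisfies one with integer
coefficients \cite{Amitsur71}. For the next three facts see
\cite[Ch.~1 and \S6.1]{Rowen}.
\begin{enumerate}
\item[(a)] (I.~Kaplansky) If a ring $R$ satisfies an identity of degree $n$,
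then every simple $R$-module $S$ has dimension at most $n$ over some field
$\F\subseteq\End_R(S)$.
\item[(b)] (E.~Posner) If $R$ satisfies an identity of degree $n$, then every
prime factor-ring of $R$ embeds in $M_n(\F)$ for some field $\F$.
\item[(c)] (A.~Regev) The tensor product of two PI-rings is PI.
\end{enumerate}
Let $N_n(R)$ be the common kernel of all homomorphisms $R\to M_n(\F)$, over all
fields $\F$. In the situation of (b) this ideal lies in the prime radical.
Hence it is locally nilpotent: each of its finite subsets $Y$ satisfies
$Y^k=(0)$ for some $k$.

\subsection{}\label{ss:rings}
As in \cite{BPZ}, we pass from algebras to rings. Let $A$ be a PI-algebra over
$\Phi$ with generators $a_1,\dots,a_m$. We may assume that $\Phi$ acts
faithfully on $A$. If $A$ has no unit, replace it by $\Phi\oplus A$. This
algebra is PI (substitute commutators in an identity of $A$), and it is torsion
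free if $A$ is.

Given a finite set $X$ of automorphisms or derivations, write each $x(a_j)$,
$x\in X$, as a polynomial in $a_1,\dots,a_m$. The coefficients of these
polynomials, together with $1,a_1,\dots,a_m$, generate a finitely generated
PI-ring $A_0\subseteq A$ invariant under $X$. If $X=X^{-1}$ generates a group
$G\le\Aut(A)$, then restriction embeds $G$ in $\Aut(A_0)$. So part (a) of
theorem \ref{Selberg} follows from part (b).

\subsection{}\label{ss:U}
We recall the usual ring of matrix entries, which is applied to automorphisms
in \cite{BPZ}. For a finitely generated ring $A$, let $U_n(A)$ be the
commutative ring with generators $a_{ij}$ ($a\in A$, $1\le i,j\le n$) and
relations
\[
(a+b)_{ij}=a_{ij}+b_{ij},\qquad (ab)_{ij}=\sum_k a_{ik}b_{kj}.
\]
It is finitely generated, by the entries of $1$ and of the generators of $A$.
Each homomorphism $\varphi:A\to M_n(\F)$ gives a homomorphism $U_n(A)\to\F$,
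$a_{ij}\mapsto\varphi(a)_{ij}$.

For an automorphism or a derivation $x$ of $A$, the rule
$a_{ij}\mapsto x(a)_{ij}$ respects the relations. This gives homomorphisms
\[
\Aut(A)\to\Aut(U_n(A)),\qquad \Der(A)\to\Der(U_n(A)).
\]
The second one preserves local nilpotency of a derivation, since by the Leibniz
rule this property can be checked on generators.

\subsection{}\label{ss:Q}
Let $\m_1,\dots,\m_t$ be maximal ideals of a finitely generated commutative ring
$C$, all containing the prime number $p$. Choose a power $q>1$ of $p$ such that
$a^q=a$ holds in all the finite fields $C/\m_i$, and consider the ideal
\[
Q=\bigl(p,\ a^{pq}-a^p\ (a\in C)\bigr)\subseteq\m_1\cap\dots\cap\m_t .
\]
Automorphisms permute these generators and derivations send them into $pC$. So
each $Q^k$ is invariant under $\Aut(C)$ and $\Der(C)$. The ring $C/Q^k$ is
finite, being finitely generated and integral over $\Z/p^k\Z$.

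\section{Automorphism groups}

Let $g$ be an automorphism of finite order $\ell$ of a ring $A$, and put
$\delta=g-1$. Expanding $(1+\delta)^\ell=1$ gives
\begin{equation}\label{eq:delta}
\ell\,\delta(A)\subseteq\delta^2(A).
\end{equation}
The commutative case is the familiar congruence argument; compare
\cite{BL,BPZ}.

\begin{lemma}\label{commSelberg}
If a finitely generated commutative ring $C$ is additively torsion free, then
$\Aut(C)$ is virtually torsion free.
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_t$ be the associated primes of $C$. Their union is the set of
zero divisors, so each $C/P_i$ has characteristic zero. By the Nullstellensatz
over $\Q$, the ring $C/P_i$ maps to $\mathcal O[1/e]$ for some ring of algebraic
integers $\mathcal O$ and some integer $e\ge1$. Hence only finitely many prime
numbers are invertible in $C/P_i$.

For every large prime $p$ we can therefore choose maximal ideals
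$\m_i\supseteq P_i+pC$ and form the ideal $Q$ of \ref{ss:Q}. The set $1+Q$ meets
no $P_i$, so $\bigcap_kQ^k=(0)$ by Krull's theorem. The kernel $G_p$ of
$\Aut(C)\to\Aut(C/Q^2)$ has finite index.

Suppose that $g\in G_p$ has order $\ell$ prime to $p$. From
$\delta(C)\subseteq Q^2$ and
$g(u_1\cdots u_k)=\prod_i(u_i+\delta(u_i))$ we get
$\delta(Q^k)\subseteq Q^{k+1}$. If $\delta(C)\subseteq Q^k$, then $Q^{k+1}$
contains $p\,\delta(C)$ and, by \eqref{eq:delta}, also $\ell\,\delta(C)$. Hence
it contains $\delta(C)$. By induction $\delta(C)\subseteq\bigcap_kQ^k$, that is,
$g=1$. So for two distinct large primes $p,p'$ the group $G_p\cap G_{p'}$ has no
element of prime order.
\end{proof}

\begin{proof}[Proof of theorem \emph{\ref{Selberg}}]
By \ref{ss:rings}, we may assume that $A$ is a ring generated by
$a_1,\dots,a_m$. Put $B=\Q\otimes A\supseteq A$. By \ref{ss:pi}(c), the ring
$B\otimes B^{op}$ satisfies an identity of some degree $k$. Put $n=2k^2+k$ and
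let $C$ be the quotient of $U_n(A)$ by its additive torsion. In view of lemma
\ref{commSelberg}, it is enough to show that the kernel of $\Aut(A)\to\Aut(C)$
is torsion free.

Suppose that $g\ne1$ lies in this kernel and has finite order. By \ref{ss:U},
\begin{equation}\label{eq:fix}
\varphi\circ g=\varphi\quad\text{for all homomorphisms }
\varphi:A\to M_n(\F),\quad \operatorname{char}\F=0 .
\end{equation}
Extend $g$ to $B$. The map $\delta=g-1$ satisfies
\begin{equation}\label{eq:twisted}
\delta(ab)=a\,\delta(b)+\delta(a)\,g(b).
\end{equation}
Hence the ideal $I=\sum_jB\,\delta(a_j)B$ contains $\delta(B)$. It is a nonzero
finitely generated $B$-bimodule, so it has a simple quotient $S=I/I'$. By
\ref{ss:pi}(a), $S$ has dimension at most $k$ over a field $\F$ that commutes
with both actions of $B$. Clearly $\operatorname{char}\F=0$.

Let $\Lambda\subseteq\End_\F(S)$ and $\Lambda'\subseteq\End_\F(S)^{op}$ be the
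$\F$-algebras spanned by the left multiplications $\lambda_a$ and by the right
multiplications $\rho_a$, $a\in B$. By \eqref{eq:twisted}, the map
\[
\varphi:A\to\begin{pmatrix}\Lambda&S\\0&\Lambda'\end{pmatrix},\qquad
a\mapsto\begin{pmatrix}\lambda_a&\delta(a)+I'\\0&\rho_{g(a)}\end{pmatrix},
\]
is a homomorphism. Its target is a unital $\F$-algebra of dimension at most $n$,
and so embeds in $M_n(\F)$. By \eqref{eq:fix}, $\varphi(\delta(A))=(0)$, and the
upper right corner gives $\delta^2(A)\subseteq I'$. Since $I'$ is a $\Q$-space,
\eqref{eq:delta} yields $\delta(A)\subseteq I'$. Thus $I=I'$, a contradiction.
\end{proof}

\section{Lie rings of derivations}

We begin with solvability. The idea of iterating a linear relation between $L$
and its commutators, and then reducing modulo a prime, is taken from the prime
case in \cite{BPZ}. There the reduction is an infinite ring, and Zelmanov's
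theorem is applied to it. We reduce to the finite rings of \ref{ss:Q} instead.

\begin{proposition}\label{solvable}
Let $C$ be a finitely generated commutative ring and $L\subseteq\Der(C)$ a Lie
ring. Suppose that each $d\in L$ is nilpotent on $C/I$ for every $L$-invariant
ideal $I$ of finite index; this holds, in particular, if each $d\in L$ is
locally nilpotent. Then $L$ is solvable.
\end{proposition}

\begin{proof}
Suppose not. We are free to replace $L$ by any $L^{(r)}$. Evaluation at the
generators of $C$ embeds $\Der(C)$ in a free $C$-module of finite rank. So
\[
CL\supseteq CL^{(1)}\supseteq CL^{(2)}\supseteq\cdots
\]
is a chain of nonzero finitely generated $C$-modules. Their annihilators
ascend, and we may assume that they all equal one ideal $J\ne C$. Let $P$ be a
prime ideal minimal over $J$. The ring $(C/J)_P$ is Artinian, so the chain
stabilizes after localization at $P$. Replacing $L$ once more, we find
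$b\notin P$ such that
\[
bL\subseteq C[L,L]\subseteq CL^2 .
\]
Since $b\,CL^s=C(bL)L^{s-1}\subseteq CL^{s+1}$, it follows that
\begin{equation}\label{eq:iterate}
b^sL\subseteq CL^{s+1}\qquad\text{for all } s\ge1 .
\end{equation}

Choose a maximal ideal $\m\supseteq P$ with $b\notin\m$, and let $Q\subseteq\m$
be the ideal of \ref{ss:Q}. Each $Q^j/Q^{j+1}$, $j\ge 0$, is a
finite-dimensional space over $\Z/p\Z$ on which $L$ acts by nilpotent
operators. By \ref{ss:engel}, for every $k$ there is $s$ with
$L^{s+1}(C)\subseteq Q^k\subseteq\m^k$. As $b$ is invertible modulo $\m^k$,
\eqref{eq:iterate} gives $L(C)\subseteq\m^k$. This holds for all $k$, so by
Krull's theorem an element of $1+\m$ annihilates $L$. But then this element
lies in $J\subseteq\m$, which is impossible.
\end{proof}

A finite set $X$ of derivations of a ring $A$ is \emph{locally nilpotent} if for
each $a\in A$ there is $s$ with $X^s(a)=(0)$. Call a Lie ring
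$L\subseteq\Der(A)$ \emph{good} if all its finite subsets are locally nilpotent.
Call a set $E\subseteq A$ \emph{separating} for $L$ if no nonzero element of $L$
vanishes on $E$; a generating set of $A$ is an example.

A good Lie ring with a finite separating set $E$ is locally nilpotent. Indeed,
if $X^s(E)=(0)$, then all commutators of length at least $s$ in elements of $X$
vanish on $E$.

The next lemma is known in substance; see \cite[Lemma 2]{Skutin} and, for
locally finite derivations, \cite{CDR}.

\begin{lemma}\label{derived}
Let $L$ be a Lie ring of locally nilpotent derivations of a ring $A$, with a
finite separating set $E$. If some $L^{(r)}$ is good, then $L$ is good.
\end{lemma}

\begin{proof}
We may take $r=1$. Every additive subgroup between $[L,L]$ and $L$ is an ideal.
Adjoining elements one at a time, we only need to show that $H+\Z d$ is good for
a good ideal $H$ and $d\in L$. This amounts to local nilpotency of $Y\cup\{d\}$
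for each finite $Y\subseteq H$.

For $y\in Y$ put
\[
y^{[j]}=\ad(d)^jy=\sum_i(-1)^i\binom ji d^{j-i}yd^i\in H .
\]
Only finitely many pairs $(i,e)$, $e\in E$, have $yd^i(e)\ne0$, and these
elements are killed by a power of $d$. So for large $j$ the derivation $y^{[j]}$
vanishes on $E$ and is zero.

Fix $a\in A$. Choose $q\ge1$ with $d^q(a)=0$ and $y^{[q]}=0$ for all $y\in Y$.
The $y^{[j]}$ form a finite subset of $H$, so for some $s$ all products of $s$
of them kill $a,d(a),\dots,d^{q-1}(a)$. By the rule
$dy^{[j]}=y^{[j]}d+y^{[j+1]}$, a product of $\ell$ elements of $Y\cup\{d\}$ is a
sum of operators
\[
y_1^{[j_1]}\cdots y_k^{[j_k]}d^{j_0},\qquad y_i\in Y,\quad
k+j_0+\dots+j_k=\ell .
\]
If such an operator does not kill $a$, then all $j_i<q$ and $k<s$, whence
$\ell<sq$.
\end{proof}

Proposition \ref{solvable} and lemma \ref{derived} already prove theorem
\ref{Engel} for commutative rings. For PI-rings we need two more lemmas. The
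first adapts to derivations a bimodule argument used for torsion groups in
\cite{BPZ}; compare also the treatment of the nilradical in \cite{Belabbas}.

\begin{lemma}\label{powers}
Let $A$ be a PI-ring generated by $a_1,\dots,a_m$, and let a finite set $X$
generate a Lie ring $H$ of locally nilpotent derivations of $A$. Let $I_X$ be
the ideal generated by the elements $x(a_j)$, $x\in X$. Then for every $k$ there
is $t$ with $X^t(A)\subseteq I_X^k$.
\end{lemma}

\begin{proof}
Write $I=I_X$. By the Leibniz rule $X(A)\subseteq I$, so $H(A)\subseteq I$ and
\[
d(aub)\equiv a\,d(u)\,b \pmod{I^2}\qquad(d\in H,\ u\in I,\ a,b\in A).
\]
Thus $H$ acts by endomorphisms on the finitely generated module $M=I/I^2$ over
$R=A\otimes A^{op}$. Each $d\in H$ is nilpotent on $M$, since a power of $d$
kills the generators of $M$.

Endomorphisms of $M$ lift to a free module of finite rank $r$. So $S=\End_R(M)$
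is a homomorphic image of a subring of $M_r(\Z)\otimes R^{op}$, and by
\ref{ss:pi}(c) it satisfies an identity of some degree $n$. Let $\overline X$ be
the image of $X$ in $S$. By \ref{ss:engel}, every homomorphism $S\to M_n(\F)$
kills $\overline X^{\,n}$. The finitely many products of $n$ elements of
$\overline X$ therefore lie in the locally nilpotent ideal $N_n(S)$. Hence
$X^s(I)\subseteq I^2$ for some $s$.

Apply $js$ derivations from $X$ to a product of $j$ elements of $I$. In each
term of the Leibniz expansion some factor receives at least $s$ of them. So
$X^{js}(I^j)\subseteq I^{j+1}$ for all $j\ge1$, and the lemma follows.
\end{proof}

The second lemma goes back to J.~Levitzki and S.~Amitsur
\cite{Levitzki,Amitsur51}. We include the classical argument.

\begin{lemma}\label{staircase}
Let a ring $A$ satisfy an identity of degree $n$, and let $N$ be a locally
nilpotent ideal. Then every finite subset of $N^n$ generates a nilpotent ideal
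of $A$.
\end{lemma}

\begin{proof}
The subset lies in $Y^n$ for a finite $Y\subseteq N$. Put $J_k=AY^kA$; this
ideal is zero for large $k$. For $k>n$, substitute elements
$x_i\in Y^{k-i}AY^i$, $1\le i\le n$, in the identity. If $i>j$, then
$x_ix_j\in J_k$. So all monomials other than $x_1\cdots x_n$ lie in $J_k$, and
hence so does $x_1\cdots x_n$. This means that $(Y^{k-1}A)^nY^n\subseteq J_k$,
and therefore $J_{k-1}^{\,n+1}\subseteq J_k$. By descending induction on $k$,
the ideal $J_n$ is nilpotent.
\end{proof}

\begin{proof}[Proof of theorem \emph{\ref{Engel}}]
First let $A$ be a finitely generated ring with an identity of degree $n$, and
let $L$ be a Lie ring of locally nilpotent derivations of $A$. We show that $L$
is good. Put $N=N_n(A)$.

By \ref{ss:U} and proposition \ref{solvable}, some $L^{(r)}$ acts as zero on
$U_n(A)$. Thus $d(a)_{ij}=0$ for all $d\in L^{(r)}$ and $a\in A$, which implies
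$L^{(r)}(A)\subseteq N$. By lemma \ref{derived}, it suffices to prove that each
Lie ring $H$ generated by a finite set $X\subseteq L^{(r)}$ is good.

We have $I_X\subseteq N$, so lemma \ref{powers} gives $X^t(A)\subseteq N^n$ for
some $t$. Elements of $H^{(t)}$ are integer combinations of products of at least
$t$ elements of $X$. Hence $H^{(t)}(A)\subseteq N^n$. For a finite set
$Y\subseteq H^{(t)}$, the ideal $I_Y$ is then nilpotent by lemma
\ref{staircase}, and lemma \ref{powers} shows that $Y^s(A)=(0)$ for some $s$. So
$H^{(t)}$ is good, and by lemma \ref{derived} so is $H$.

Now let $A$ be a $\Phi$-algebra with generators $a_1,\dots,a_m$, and let
$X\subseteq L$ be finite. Restrict the Lie ring generated by $X$ to the ring
$A_0$ of \ref{ss:rings}. By the above, there is $s$ with $X^s(a_j)=(0)$ for all
$j$. Commutators of length at least $s$ in elements of $X$ are then
$\Phi$-linear derivations that vanish on the generators, so they are zero. Hence
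$X$ generates a nilpotent Lie $\Phi$-algebra.
\end{proof}

It remains to treat domains. We construct a finitely generated invariant subring
from ordered products, as in \cite{BPZ}, and apply proposition \ref{solvable} to
it.

\begin{proof}[Proof of theorem \emph{\ref{Rank}}]
Any finite subset of $L$ can be enlarged to a finite set that spans $KL$. So we
may assume that $L$ is generated by $d_1,\dots,d_n$ and that $KL=\sum_iKd_i$.
Write
\[
[d_i,d_j]=\sum_t\frac{c_{ijt}}{b}\,d_t,\qquad b,c_{ijt}\in A,\quad b\ne0 .
\]
Since $\dim_KKL<\infty$, finitely many of the linear forms $d\mapsto d(a)$,
$a\in A$, have zero common kernel on $KL$. This gives a finite separating set
$E\subseteq A$, to which we add $b$ and all $c_{ijt}$.

The $d_i$ are locally nilpotent, so the set of all elements
$d_1^{k_1}\cdots d_n^{k_n}(e)$, where $e\in E$ and $k_i\ge0$, is finite. Let $B$
be the ring generated by this set and $1$, and put $C=B[b^{-1}]\subseteq K$.

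We claim that $w(E)\subseteq C$ for every product $w$ of the $d_i$, and use
induction on the length of $w$. By the induction hypothesis and the quotient
rule, $u(c_{ijt}/b)\in C$ for all shorter products $u$. Exchanging $d_i$ and
$d_j$ in $w=w'd_id_jw''$ changes $w(e)$ by
\[
\sum_t w'\Bigl(\frac{c_{ijt}}{b}\cdot d_tw''(e)\Bigr).
\]
This lies in $C$, because its Leibniz expansion involves only shorter products.
So modulo $C$ we may put the factors of $w$ in order, and the claim follows.

Thus $C$ is a finitely generated $L$-invariant ring, and $L$ acts on it
faithfully since $E\subseteq C$. In a finite factor-ring of $C$ the inverse of
$b$ is a power of $b$, so $B$ maps onto this factor-ring. Each element of $B$ is
killed by a power of any given $d\in L$. Proposition \ref{solvable} therefore
applies, and $L$ is solvable. By lemma \ref{derived}, the Lie ring
$L\subseteq\Der(A)$ is good, and hence locally nilpotent.
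\end{proof}

\end{document}
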